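# The classification of families of lattice polytopes of mixed degree one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balletti and Borger proved that in each dimension $n\ge4$, all but finitely many $n$-tuples of lattice polytopes of mixed degree one have a common projection onto a unimodular $(n-1)$-simplex. We determine the exceptions for every $n\ge 4$: each is contained in one of two explicit tuples. This answers their question, confirms their guess, and completes the solution of a problem of Soprunov. We also classify, for every $n\ge2$, the hollow Minkowski sums of $n-1$ full-dimensional lattice polytopes in $\mathbb R^n$. The proofs use no computer calculation.

## 1. Introduction

A *family* in $\mathbb R^n$ is a finite tuple of $n$-dimensional lattice polytopes in $\mathbb R^n$. "Translate" means translate by a lattice vector. Two families are *equivalent* if they differ by a permutation, a common lattice automorphism, and translations of the individual members. A polytope is *hollow* if it has no interior lattice point. Put
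$$\Delta_n=\operatorname{conv}(0,e_1,\dots,e_n),\qquad E_n=\operatorname{conv}(0,2e_1,2e_2,e_3,\dots,e_n).$$
Their images under affine lattice automorphisms are called *unimodular* and *exceptional* simplices, respectively. The mixed volume is normalized by $\operatorname{MV}(\Delta_n,\dots,\Delta_n)=1$.

Soprunov [So] proved that every family $(P_1,\dots,P_n)$ satisfies
$$|(P_1+\dots+P_n)^\circ\cap\mathbb Z^n|\ \ge\ \operatorname{MV}(P_1,\dots,P_n)-1, \tag{1}$$
and asked for a classification of the cases of equality [B+]. A family with at least $n-1$ members has *mixed degree at most one* if the sum of any $n-1$ of its members is hollow. For $n$-tuples this is equivalent to equality in (1); see [Ni].

### Previous results

- An $n$-tuple has mixed degree zero (its full sum is hollow) exactly when it consists of translates of one unimodular simplex [C+, Ni].
- Batyrev and Nill [BN] solved the case $P_1=\dots=P_n$; see (T4) below.
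- Balletti and Borger [BB, Theorem 1.5] proved that for fixed $n\ge4$, only finitely many classes of $n$-tuples of mixed degree one fail to be of type (L), defined below. They also classified the case $n=3$ by computer.

The finiteness proof in [BB] rests on a theorem of Nill and Ziegler [NZ] and does not identify the exceptions. Balletti and Borger ask what the exceptions are [BB, Question 3.7]. They close with the "bold guess" that for $n\ge4$, or at least for large $n$, every exception is contained in $(E_n,\dots,E_n)$ or in $(\Delta_n,\dots,\Delta_n,2\Delta_n)$. To my knowledge, the exceptions have not been determined for any $n\ge4$.

### New results

A *direction* is a primitive vector $v\in\mathbb Z^n$, taken up to sign. Let $\pi_v$ be the projection to $\mathbb R^n/\mathbb Rv$, which carries the lattice $\mathbb Z^n/\mathbb Zv$. We define three types of family.

- **(L)** For some direction $v$, the images of all members under $\pi_v$ are translates of one unimodular $(n-1)$-simplex.
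- **(E)** Some exceptional simplex contains a translate of every member.
- **(Q)** For some unimodular $n$-simplex $S$, one member has a translate contained in $2S$, and all other members are translates of $S$.

The types may overlap, and each is inherited by subfamilies.

For a family $(P_1,\dots,P_{n-1})$ in $\mathbb R^n$, put $P_I=\sum_{i\in I}P_i$ and
$$g=\sum_{\emptyset\ne I\subseteq\{1,\dots,n-1\}}(-1)^{n-1-|I|}\,|P_I^\circ\cap\mathbb Z^n| .$$
By Khovanskii [Kh], $g$ is the genus of the curve in $(\mathbb C^*)^n$ cut out by generic Laurent polynomials with these Newton polytopes.

**Theorem A.** *Let $n\ge2$. For a family $(P_1,\dots,P_{n-1})$ in $\mathbb R^n$ the following are equivalent.*

*(i) $P_1+\dots+P_{n-1}$ is hollow.*

*(ii) $g=0$.*

*(iii) The family is of type (L), (E) or (Q).*

**Theorem B.** *Let $n\ge4$ and $m\ge n-1$. A family $(P_1,\dots,P_m)$ in $\mathbb R^n$ has mixed degree at most one if and only if it is of type (L), (E) or (Q).*

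For $m=n$, Theorem B replaces the finiteness theorem of [BB] by a complete classification and proves the guess for all $n\ge4$. This range is optimal. For $n=m\in\{2,3\}$ there are infinitely many classes of mixed degree one that are not of type (L) [BB], while types (E) and (Q) give only finitely many.

**Corollary C.** *Let $n\ge4$.*

*(a) An $n$-tuple that attains equality in (1) and has mixed volume at least $5$ is of type (L). The number $5$ cannot be lowered.*

*(b) Let $N(n)$ be the number of classes of $n$-tuples of mixed degree one that are not of type (L). Then*
$$\frac{2^{\binom{n-2}{2}}}{(n+1)!}\ \le\ N(n)\ \le\ 2^{\binom{n+2}{2}}+2^{6n}.$$
*In particular, $\log_2N(n)=n^2/2+O(n\log n)$.*

The proof of Theorem A uses Khovanskii's genus formula to produce a positive linear relation among at most $n+1$ facet normals. This reduces the problem to arithmetic with weights. The idea of obtaining projections onto simplices from such relations comes from polyhedral adjunction theory [DHNP]. Theorem B then follows by gluing the structures on the subfamilies.

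## 2. Tools

For a polytope $K$, let $h_K(u)=\max_{x\in K}\langle u,x\rangle$, and let $K^u$ be the face where the maximum is attained. Volumes in a rational affine subspace are scaled so that a fundamental cell of its lattice has volume $1$. We use four published results.

**(T1)** For lattice polytopes $P_1,\dots,P_r\subset\mathbb R^n$, the number of lattice points in $\sum t_iP_i$ is a polynomial of total degree at most $n$ in $t\in\mathbb Z^r_{\ge0}$ [Mc].

**(T2)** The Ehrhart polynomial of an $n$-dimensional lattice polytope $K$ has leading coefficient $\operatorname{vol}K$. Its second coefficient is half the sum of the facet volumes. Its value at $-1$ is $(-1)^n|K^\circ\cap\mathbb Z^n|$. See [BR].

**(T3)** Let $(P_1,\dots,P_{n-1})$ be a family, and let $U$ be the set of primitive outer facet normals of its sum. For $u\in U$, let $w(u)\ge0$ be the $(n-1)$-dimensional mixed volume of $P_1^u,\dots,P_{n-1}^u$. This is the coefficient of $t_1\cdots t_{n-1}$ in $\operatorname{vol}_{n-1}(\sum t_iP_i^u)$. Then for every polytope $K$,
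$$\operatorname{MV}(P_1,\dots,P_{n-1},K)=\sum_{u\in U}w(u)\,h_K(u).$$
See [Sc, Section 5.1]. Taking $K$ to be an arbitrary point gives $\sum_u w(u)u=0$.

**(T4)** Let $R$ be an $n$-dimensional lattice polytope, $n\ge2$, with $(n-1)R$ hollow. Then $R$ is an exceptional simplex, or $\pi_vR$ is a unimodular simplex for some $v$ [BN, Theorem 2.5].

We also use three elementary properties of a unimodular simplex $S$.

**(U1)** Its only lattice points are its vertices. Hence its only full-dimensional lattice subpolytope is $S$.

**(U2)** A nonzero vector is a difference of two vertices of $S$ in at most one way. Hence two distinct translates of $S$ share at most one lattice point.

**(U3)** The directions of two distinct edges form a basis of the lattice in the plane they span.

## 3. A relation among facet normals

**Lemma 1.** *Let $(P_1,\dots,P_{n-1})$ be a family with $g=0$ and sum $P$. There are primitive vectors $u_0,\dots,u_k\in\mathbb Z^n$ with $1\le k\le n$, any $k$ of them linearly independent, and real numbers $a_0,\dots,a_k>0$, such that*
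$$\sum_j a_ju_j=0,\qquad \sum_j a_j\,h_P(u_j)<\sum_j a_j .$$

*Proof.* We first derive Khovanskii's genus formula in the form we need. Put $r=n-1$ and $P_t=\sum t_iP_i$. Let $G(t)$ be the polynomial in (T1), and let $F(t)=(-1)^nG(-t)$.

We have $F(0)=(-1)^n$. By (T2), $F(t)=|P_t^\circ\cap\mathbb Z^n|$ for every nonzero $t\in\mathbb Z_{\ge0}^r$. When all $t_i$ are positive, the set of facet normals of $P_t$ is $U$. So (T2) also shows that the homogeneous parts of $F$ of degrees $n$ and $n-1$ are the polynomials
$$\operatorname{vol}(P_t)\qquad\text{and}\qquad-\tfrac12\sum_{u\in U}\operatorname{vol}_{n-1}\Big(\sum_i t_iP_i^u\Big).$$

Consider $\sum_{I\subseteq\{1,\dots,r\}}(-1)^{r-|I|}F(\mathbf 1_I)$, where $\mathbf 1_I$ is the indicator vector of $I$. By the values of $F$ just given, this equals $g-1$. It is also the sum of the coefficients of those monomials of $F$ that are divisible by $t_1\cdots t_r$. The coefficient of $t_i\cdot t_1\cdots t_r$ in $\operatorname{vol}(P_t)$ is $\frac12\operatorname{MV}(P_1,\dots,P_r,P_i)$. Therefore, by (T3),
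$$2g-2=\sum_{i=1}^r\operatorname{MV}(P_1,\dots,P_r,P_i)-\sum_{u\in U}w(u)=\sum_{u\in U}w(u)\big(h_P(u)-1\big).$$

The vector $w$ lies in the pointed polyhedral cone
$$\Big\{a\in\mathbb R^U_{\ge0}:\ \sum_u a_uu=0\Big\}.$$
Since $g=0$, the linear function $\sum_u a_u(h_P(u)-1)$ is negative at $w$. It is therefore negative on a generator $a$ of some extreme ray.

Let $\{u_0,\dots,u_k\}$ be the support of $a$. Up to scaling, $a$ is the only linear relation among these vectors, since otherwise it could be perturbed in both directions inside the cone. All its coefficients are nonzero, so any $k$ of the vectors are independent. In particular $k\le n$. ∎

## 4. Proof of Theorem A

**(iii) ⇒ (i).** In type (L), the sum projects onto a copy of the hollow simplex $(n-1)\Delta_{n-1}$. In type (Q), it lies in a copy of the hollow simplex $n\Delta_n$. In type (E), it lies in a copy of $(n-1)E_n$. An interior lattice point of $(n-1)E_n$ would have all $x_i\ge1$ and $\frac12(x_1+x_2)+x_3+\dots+x_n<n-1$, which is impossible.

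**(i) ⇒ (ii).** Each $P_I$ has a translate inside the full sum, so each $P_I$ is hollow.

**(ii) ⇒ (iii).** For $n=2$ this is (T4), so let $n\ge3$. Take $u_j$ and $a_j$ from Lemma 1, and put
$$\delta_i=\sum_{j=0}^k a_j\,h_{P_i}(u_j),\qquad \ell_{ij}(x)=h_{P_i}(u_j)-\langle u_j,x\rangle .$$
Renumber so that $a_0\le\dots\le a_k$ and $\delta_1\le\dots\le\delta_{n-1}$. Lemma 1 says that
$$\delta_1+\dots+\delta_{n-1}<a_0+\dots+a_k. \tag{2}$$

Let $A_i\subset\mathbb Z_{\ge0}^{k+1}$ be the image of $P_i\cap\mathbb Z^n$ under $(\ell_{i0},\dots,\ell_{ik})$. Translating $P_i$ changes neither $A_i$ nor $\delta_i$. Every $\alpha\in A_i$ has *weight* $\sum_j a_j\alpha_j=\delta_i$.

Since $P_i$ is full-dimensional, for each $j$ some $\alpha\in A_i$ has $\alpha_j>0$. Hence
$$\delta_i\ge a_j\quad\text{for all } i,j. \tag{3}$$
By (2) and (3), $k\in\{n-1,n\}$.

**Step 1: a criterion for type (L).** Put $s=k-n+2\in\{1,2\}$, and suppose that $\delta_{n-1}<2a_s$. Then $\alpha_s+\dots+\alpha_k\le1$ on every $A_i$. So the surjective linear map
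$$\varphi=-(u_s,\dots,u_k):\mathbb R^n\to\mathbb R^{n-1}$$
sends every $P_i$ into a translate of $\Delta_{n-1}$, and by (U1) onto it. The vertices of this simplex are images of lattice points, so $\varphi(\mathbb Z^n)=\mathbb Z^{n-1}$. The family is of type (L).

If $k=n-1$, then (2) and (3) give $\delta_{n-1}<a_0+a_1\le2a_1$, and the criterion applies. We may therefore assume from now on that
$$k=n,\qquad \delta':=\delta_{n-1}\ge2a_2 .$$

**Step 2: most weights are equal.** By (2),
$$\sum_{i=1}^{n-2}\delta_i-\sum_{j=3}^na_j\ <\ a_0+a_1+a_2-\delta'\ \le\ a_0 .$$
For any pairing of the indices $i$ with the indices $j$, (3) shows that the left side is a sum of $n-2$ nonnegative differences. Thus $0\le\delta_i-a_j<a_0$ for all $i\le n-2$ and $j\ge3$.

Since $a_0$ is the smallest weight, for such $i,j$ an element $\alpha\in A_i$ with $\alpha_j>0$ must be the $j$-th unit vector $f_j$. Such an element exists, so
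$$\delta_1=\dots=\delta_{n-2}=a_3=\dots=a_n=:\delta .$$
Now (2) gives
$$2a_2\le\delta'<a_0+a_1+a_2,\qquad\text{and hence}\qquad a_2<a_0+a_1. \tag{4}$$

**Step 3: the case $\delta'=\delta$.** Here $f_n\in A_i$ for every $i\le n-1$. Translate each $P_i$ so that the lattice point mapped to $f_n$ is the origin. Then $h_{P_i}(u_j)=\ell_{ij}(0)$ does not depend on $i$. It therefore equals $h_R(u_j)$, where $R=\operatorname{conv}(P_1\cup\dots\cup P_{n-1})$.

An interior lattice point $x$ of $(n-1)R$ would satisfy $(n-1)h_R(u_j)-\langle u_j,x\rangle\ge1$ for all $j$. Multiplying by $a_j$ and summing gives $(n-1)\delta\ge\sum_j a_j$, contrary to (2). So $(n-1)R$ is hollow. By (T4) and (U1), the family is of type (E) or (L).

**Step 4: the case $\delta'>\delta$.** An element $\alpha\in A_{n-1}$ with $\alpha_n>0$ is now different from $f_n$, so $\delta'\ge\delta+a_0$. By (4),
$$\delta<a_1+a_2<3a_1. \tag{5}$$
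Let $\Phi=-(u_1,\dots,u_n)$, a linear automorphism of $\mathbb R^n$ with $\Phi(\mathbb Z^n)\subseteq\mathbb Z^n$. The map $\Phi_i=(\ell_{i1},\dots,\ell_{in})$ differs from $\Phi$ by an integer vector.

Fix $i\le n-2$. By Step 2, an element of $A_i$ other than $f_3,\dots,f_n$ has $\alpha_3=\dots=\alpha_n=0$. By (5), it has $(\alpha_1,\alpha_2)\in\{(0,0),(1,0),(2,0),(0,1)\}$. Hence
$$\Phi_i(P_i\cap\mathbb Z^n)\subseteq\{0,e_1,2e_1,e_2,\dots,e_n\}.$$
This image spans $\mathbb R^n$ affinely. So it contains $e_2,\dots,e_n$ and at least two of $0,e_1,2e_1$.

We claim that it contains $e_1$. Otherwise it equals $\{0,2e_1,e_2,\dots,e_n\}$, and the lattice $\Phi(\mathbb Z^n)$ contains $e_2,\dots,e_n$. Since $u_1$ is primitive, this lattice also contains a vector with first coordinate $1$, so it contains $e_1$. The midpoint of the two points mapped to $0$ and $2e_1$ is then a lattice point of $P_i$ mapped to $e_1$, a contradiction.

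Since both $e_1$ and $e_2$ occur, $\delta-a_1$ and $\delta-a_2$ are integer multiples of $a_0$. By (4), $0\le a_2-a_1<a_0$, so $a_1=a_2$. Now (5) gives $\delta<2a_1$, and $2e_1$ does not occur. Therefore $\Phi_i(P_i)=\Delta_n$ for every $i\le n-2$, and $\Phi(\mathbb Z^n)=\mathbb Z^n$.

Finally, (4) gives $\delta'<3a_1$. So $\alpha_1+\dots+\alpha_n\le2$ on $A_{n-1}$, that is, $\Phi_{n-1}(P_{n-1})\subseteq2\Delta_n$. The family is of type (Q) with $S=\Phi^{-1}(\Delta_n)$. ∎

*Remark.* The case $n=3$ gives a consistency check, which is not used in the proofs. Listing the pairs not of type (L), up to the symmetries of $E_3$ and $2\Delta_3$, gives 20 of type (E) and 15 of type (Q), with three on both lists. This agrees with the 32 pairs found by computer in [BB, Corollary 4.2].

## 5. Gluing

In this section $n\ge4$. Our aim is the following Helly-type statement.

**Proposition 2.** *If every subfamily with at most three members is of type (L) or (E), then the whole family is of type (L) or (E).*

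### 5.1. Common projections

The next lemma corresponds to case (0) in the proof of [BB, Theorem 1.5], where $n=4$ is checked by computer. Its first steps follow [BB, Lemmas 3.2–3.4].

**Lemma 3.** *If every subfamily with at most three members is of type (L), then so is the whole family.*

*Proof.* We first show that an $n$-dimensional lattice polytope $P$ projecting onto a unimodular simplex along three different directions is itself a unimodular simplex. Let $v$ be one such direction. The lattice points of $P$ lie on $n$ lines parallel to $v$, with at least one on each line. If there are exactly $n+1$ of them, they form an affine lattice basis. Otherwise there are lattice points $p\ne p'$ in $P$ with $p+v,\,p'+v\in P$. By (U2), any other such direction is parallel to $p-p'$, so there are at most two directions in all.

Now suppose that $(P_1,\dots,P_m)$ is a minimal subfamily not of type (L). Then $m\ge4$. For each $k$, choose a direction $v_k$ witnessing type (L) for the subfamily without $P_k$. The $v_k$ are distinct and no two $P_i$ are translates, since otherwise $(P_1,\dots,P_m)$ would be of type (L). By the first paragraph, each $P_i$ is a unimodular simplex. For $k\ne i$, the map $\pi_{v_k}$ identifies two of its vertices, so $v_k$ is an edge direction of $P_i$.

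By (U3), any two of $v_1,\dots,v_4$ form a basis of the lattice in their span. If all four lay in one plane, they would give four distinct nonzero elements of $(\mathbb Z/2)^2$. So we may assume that $v_1,v_2,v_3$ are linearly independent.

Let $\{i,j,k\}=\{1,2,3\}$. There are $t,t'\in\mathbb Z^n$ with
$$P_i+t+\mathbb Rv_j=P_4+\mathbb Rv_j,\qquad P_i+t'+\mathbb Rv_k=P_4+\mathbb Rv_k.$$
Projecting along the span of $v_j,v_k$ and using (U3), we get $t-t'\in\mathbb Zv_j+\mathbb Zv_k$. So we can choose $t=t'$. After translating $P_i$,
$$P_i\subseteq(P_4+\mathbb Rv_j)\cap(P_4+\mathbb Rv_k). \tag{6}$$

Suppose the edges of $P_4$ with directions $v_j,v_k$ were disjoint. Every facet of $P_4$ would contain one of them, so by (6) every facet inequality of $P_4$ would hold on $P_i$. This gives $P_i=P_4$, which is excluded. Thus the three edges with directions $v_1,v_2,v_3$ meet pairwise. Their directions are independent, so they share a vertex. We may assume that $P_4=\Delta_n$ and $v_i=e_i$ for $i\le3$.

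The lattice points on the right of (6) are now $0,e_1,\dots,e_n$ and $e_j+e_k$. Since $P_i$ is full-dimensional and differs from $\Delta_n$, it contains
$$e_i,\quad e_j+e_k,\quad e_4,\dots,e_n.$$
Put $\pi=\pi_{v_4}$. The simplices $\pi P_1,\pi P_2,\pi P_3$ are unimodular and are translates of each other.

*Suppose the fourth coordinate of $v_4$ is zero.* Then $x_4$ descends to the quotient, and on each $\pi P_i$ it is maximized only at $\pi(e_4)$. So the three simplices coincide. Their common vertex set contains the images of the six points $e_i$, $e_j+e_k$. These six points form a centrally symmetric set of dimension three, so their image is centrally symmetric of dimension at least two. Such a set is not affinely independent, a contradiction.

*Suppose the fourth coordinate of $v_4$ is nonzero.* Then $\pi$ is injective on $\{x_4=0\}$. By (U1), it maps the facet $F_i=P_i\cap\{x_4=0\}$ onto $\pi P_i$. So $F_1$ and $F_2$ differ by a real translation. Every coordinate has minimum $0$ on both, hence $F_1=F_2$. But $e_2+e_3\in F_1\setminus F_2$, a contradiction. ∎

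### 5.2. Exceptional simplices

The *base* of $E_n$ is the triangle $\operatorname{conv}(0,2e_1,2e_2)$. The lattice points of $E_n$ are the three *corners* and the three edge *midpoints* of the base, together with the *apexes* $e_3,\dots,e_n$. Every permutation of the corners extends to an affine lattice automorphism of $E_n$.

We use the same words for any exceptional simplex $E'$. The list of lattice points gives two facts.

**(E1)** An $n$-dimensional lattice polytope in $E'$ contains all apexes. It meets the plane of the base in a two-dimensional lattice polygon, and this polygon contains at least two midpoints.

**(E2)** No apex occurs in an affine dependence among the lattice points of $E'$. In particular, any three collinear lattice points of $E'$ form an edge of the base.

Write $\rho(x)=(x_3,\dots,x_n)$ and $W=\ker\rho$.

**Lemma 4.** *Let $P,P'\subseteq E_n$ be $n$-dimensional lattice polytopes.*

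*(a) If $\pi_vP$ and $\pi_vP'$ are translates of one unimodular simplex, then they are equal.*

*(b) If $t\in\mathbb Z^n$ and some exceptional simplex $E'$ contains both $P$ and $P'+t$, then $t=0$.*

*Consequently, if a family $(P,P',P'')$ is of type (L) or (E), then so is $(\operatorname{conv}(P\cup P'),P'')$.*

*Proof.* (a) Both images contain $\pi_v(e_3)$ and $\pi_v(e_4)$. If these points differ, apply (U2). Otherwise $v=\pm(e_3-e_4)$. Then $x_3+x_4$ descends to the quotient and is maximized on both images only at $\pi_v(e_3)$, so the translation is zero.

(b) By (E1), $P$ and $P'+t$ share the $n-2\ge2$ apexes of $E'$. Also $\rho(P)=\rho(P')=\Delta_{n-2}$.

Suppose $\rho(t)\ne0$. By (U2), all common lattice points of $P$ and $P'+t$ have the same image $y$ under $\rho$. One of $y$ and $y-\rho(t)$ is nonzero, so $P$ or $P'+t$ has only one point over $y$. This is a contradiction, so $t\in W$.

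Suppose $t\ne0$. Each of $e_3,\ e_4,\ e_3+t,\ e_4+t$ lies in exactly one of $P$ and $P'+t$, so none of them is an apex of $E'$. They therefore span the plane $H$ of the base of $E'$. On $H$ we have $x_3+x_4=1$, so $P\cap H$ is the segment $[e_3,e_4]$. This contradicts (E1). ∎

**Lemma 5.** *Let $c_1,c_2,c_3$ be the corners of $E_n$. Let $P_1,P_2,P_3\subseteq E_n$ be $n$-dimensional lattice polytopes, not necessarily distinct, with $c_i\in P_i$. Let $P$ be an $n$-dimensional lattice polytope such that each $(P_i,P_j,P)$ with $i<j$ is of type (L) or (E). Then $E_n$ contains a translate of $P$.*

*Proof.* Put $R_{ij}=\operatorname{conv}(P_i\cup P_j)$. By Lemma 4, each pair $(R_{ij},P)$ is of type (L) or (E).

Some $R_{ij}$ contains all three midpoints. Otherwise, by (E1), the three polytopes $P_i$ would contain the same two midpoints. The third midpoint is $\frac12(c_i+c_j)$ for some $i<j$, and that $R_{ij}$ would then contain all three.

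By symmetry we may assume that $c_1=0$, $c_2=2e_1$, $c_3=2e_2$ and
$$e_1,\ e_2,\ 2e_1,\ e_1+e_2,\ 2e_2\in R_{23}.$$

Suppose first that $(R_{23},P)$ is of type (E), and let $E'$ be an exceptional simplex containing $R_{23}$ and a translate of $P$. By (E2), the five points above lie in the base of $E'$, and $[2e_1,2e_2]$ is an edge of that base. The points $e_1,e_2$ have lattice distance one from this edge, so they are the other two midpoints. Thus $E'$ has the same base as $E_n$, and its apexes must be $e_3,\dots,e_n$. So $E'=E_n$, and we are done.

Now suppose that $(R_{23},P)$ is of type (L). The projection must collapse the segment $[2e_1,2e_2]$, so its direction is $v=e_1-e_2$. After translating $P$,
$$P+\mathbb Rv=C:=\operatorname{conv}(e_1,2e_1,e_3,\dots,e_n)+\mathbb Rv .$$
In particular $\rho(P)=\Delta_{n-2}$, and
$$C\cap\mathbb Z^n=\{e_1,2e_1,e_3,\dots,e_n\}+\mathbb Zv. \tag{7}$$
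We now use the pair $(R_{12},P)$. The polytope $R_{12}$ contains $[0,2e_1]$, the points $e_3,\dots,e_n$, and some $q\in\{e_2,\,e_1+e_2\}$.

*Case 1: $(R_{12},P)$ is of type (L).* The direction must be $e_1$. So for some $t\in\mathbb Z^n$,
$$P+t+\mathbb Re_1=C':=\operatorname{conv}(0,e_2,\dots,e_n)+\mathbb Re_1 .$$
Applying $\rho$ gives $t\in W\cap\mathbb Z^n=\mathbb Ze_1+\mathbb Zv$, so we may take $t\in\mathbb Zv$. Then $P+t\subseteq C\cap C'$. The lattice points of $C\cap C'$ are $e_1,\,2e_1,\,e_2,\,e_1+e_2$ and $e_3,\dots,e_n$. Hence $P+t\subseteq E_n$.

*Case 2: an exceptional simplex $E'$ contains $R_{12}$ and a translate $P+t$.* By (E2), $[0,2e_1]$ is an edge of the base of $E'$. The vectors $e_1,q,e_3,\dots,e_n$ form a lattice basis, and $E'$ has only $n-2$ apexes. So exactly one point $q'\in\{q,e_3,\dots,e_n\}$ lies in the base, and the others are the apexes.

The point $q'$ has lattice distance one from $[0,2e_1]$, so it is a midpoint. Besides $0,e_1,2e_1,q,e_3,\dots,e_n$, which all lie in $E_n$, the simplex $E'$ therefore has exactly two lattice points. They are
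$$q'+e_1\ \text{ and }\ 2q',\qquad\text{or}\qquad q'-e_1\ \text{ and }\ 2q'-2e_1. \tag{8}$$

The polytope $P+t$ contains the apexes of $E'$, and $\rho$ maps these to $n-2\ge2$ distinct vertices of $\Delta_{n-2}$. By (U2), $\rho(t)=0$. One of the apexes is some $e_j$ with $j\ge3$. Then $e_j-t\in P$, and (7) gives $t\in\mathbb Zv$. Thus $P+t\subseteq C\cap E'$.

It remains to check that any point of (8) that lies in $C$ also lies in $E_n$. If $q'=e_j$ with $j\ge3$, then by (7) none of them lies in $C$. If $q'=q$, the possible points outside $E_n$ are
$$e_2-e_1,\quad 2e_2-2e_1,\quad 2e_1+e_2,\quad 2e_1+2e_2 .$$
They lie in $W$ and have $x_1+x_2\notin\{1,2\}$, so they are not in $C$. Hence $P+t\subseteq E_n$. ∎

*Proof of Proposition 2.* By Lemma 3, we may assume that some subfamily with at most three members is of type (E) but not of type (L). Place its members inside $E_n$.

If they all missed a corner, say $2e_2$, then projection along $e_1$ would show that they are of type (L). So each corner lies in one of them. Repeating a member does not affect types (L) and (E), so Lemma 5 applies to every member $P$ of the whole family. The family is of type (E). ∎

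## 6. Proofs of Theorem B and Corollary C

Dimension four needs one more lemma. Its proof uses the standard encoding of quadratic monomials as edges of a graph.

**Lemma 6.** *Let $S,S'\subset\mathbb R^4$ be unimodular $4$-simplices. If $2S$ contains a translate of $S'$ and $2S'$ contains a translate of $S$, then $(S,S')$ is of type (L).*

*Proof.* Let $f_1,\dots,f_5$ be the standard basis of $\mathbb Z^5$. Identify $\mathbb Z^4$ with the sublattice of coordinate sum zero, in such a way that $S$ is a translate of $\operatorname{conv}(f_1,\dots,f_5)$. After translation, the five vertices of $S'$ have the form $f_i+f_j$. Regard them as the five edges $ij$ of a graph on $\{1,\dots,5\}$, with loops allowed.

The lattice points of $2S'$ are the sums of two vertices of $S'$. So there is $\tau\in\mathbb Z^5$ such that every $\tau+f_i$ is a sum of two edges. It follows that $\tau$ is nonnegative with coordinate sum $3$. Every edge occurs in one of these five sums, since a translate of $S$ cannot lie in a facet of $2S'$. Hence every edge meets the support of $\tau$.

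We claim that some two vertices of the graph together meet every edge. This is clear if the support of $\tau$ has at most two elements. Otherwise we may assume $\tau=f_1+f_2+f_3$.

The sums $\tau+f_4$ and $\tau+f_5$ then require edges $4p$ and $5q$ with $p,q\in\{1,2,3\}$. So at most three edges lie inside $\{1,2,3\}$. For $\{i,j,k\}=\{1,2,3\}$, the vector $\tau+f_i$ is the sum of $ij$ and $ik$, or of $ii$ and $jk$. If the second possibility occurred for some $i$, these three sums would use at least four edges. So the edges are $12,\,13,\,23,\,4p,\,5q$. Any two-element subset of $\{1,2,3\}$ containing $p$ and $q$ proves the claim.

Let $a\ne b$ be two such vertices, and put $v=f_a-f_b$. Modulo $v$, every vertex of $S'$ has the form $f_a+f_i$. So $\pi_vS'$ lies in a translate of the unimodular simplex $\pi_vS$, and equals it by (U1). ∎

**Proof of Theorem B.** The three types pass to subfamilies, so Theorem A gives sufficiency.

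Conversely, suppose the family has mixed degree at most one. By Theorem A, every subfamily with $n-1$ members has one of the three types. If each of them is of type (L) or (E), we are done by Proposition 2, because $n-1\ge3$.

Otherwise some subfamily $\mathcal F$ with $n-1$ members is of type (Q) only. It consists of $n-2$ translates of a unimodular simplex $S$ and a polytope $P$ that has a translate in $2S$. The pair $(S,P)$ is of neither type (L) nor type (E). In particular, $P$ is not a translate of $S$.

Let $P'$ be any member outside $\mathcal F$, and replace one copy of $S$ in $\mathcal F$ by $P'$. The new subfamily contains $P$ and $n-3\ge1$ copies of $S$, so it too must be of type (Q). Thus all its members except a distinguished one are translates of a unimodular simplex $S'$, and the distinguished one has a translate in $2S'$. Since $P$ and $S$ are not translates, the distinguished member is $P$ or a copy of $S$.

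Suppose it is a copy of $S$. Then $P$ is a translate of $S'$, so the new subfamily has no second copy of $S$. This forces $n=4$. Lemma 6 then shows that $(S,P)$ is of type (L), a contradiction.

So the distinguished member is $P$, and $P'$ is a translate of $S$. This holds for every $P'$ outside $\mathcal F$, so the whole family is of type (Q). ∎

**Proof of Corollary C.** (a) By monotonicity, the mixed volume is at most $\operatorname{MV}(E_n,\dots,E_n)=4$ in type (E) and at most $2$ in type (Q). The tuple $(E_n,\dots,E_n)$ has mixed volume $4$. It is not of type (L), because $E_n$ contains two non-parallel lattice segments of length two.

(b) A tuple of type (E) is determined by $n$ subsets of the six lattice points of the base. A tuple of type (Q) is determined by a subset of the $\binom{n+2}2$ lattice points of $2\Delta_n$. This gives the upper bound.

For the lower bound, let $\Gamma$ be a simple graph on $\{3,\dots,n\}$, and put
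$$P_\Gamma=\operatorname{conv}\big(E_n\cup\{e_i+e_j: ij\in\Gamma\}\big)\subseteq2\Delta_n .$$
The tuple $(\Delta_n,\dots,\Delta_n,P_\Gamma)$ is of type (Q). It is not of type (L), since $P_\Gamma\supseteq E_n$.

If $i,j\ge3$ are distinct and $ij\notin\Gamma$, then $x_i+x_j\le1$ on $P_\Gamma$. So $P_\Gamma$ determines $\Gamma$. Every coordinate has minimum $0$ on $P_\Gamma$, so no two of these polytopes are translates.

An equivalence between two such tuples has the same linear part as one of the $(n+1)!$ affine automorphisms of $\Delta_n$. So each class contains at most $(n+1)!$ of these $2^{\binom{n-2}2}$ tuples. ∎
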